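\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\TC}{\mathcal{C}}

\begin{document}

\title{\textbf{Repulsive Naked Singularities in General Relativity\\ without Time Symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give curvature criteria for a 2-dimensional naked singularity to repel massive particles, assuming no symmetry. When the positive part of the curvature is integrable, a timelike singular point can be reached with finite fuel if and only if it can be reached in free fall, and this happens exactly when a certain curvature integral converges. With no sign condition, at almost every timelike singular point where the total curvature of the light triangle exists, this number decides whether transversal impacts are impossible, subluminal, or at the speed of light. In $1+3$ dimensions we prove that spherically symmetric singularities of bounded negative mass cannot be reached with finite fuel, for arbitrary time dependence and a wide class of matter.
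\end{abstract}

\section{Introduction}

A singularity is naked when it can send light to a distant observer. The Cosmic Censorship Conjecture \cite{rp} asserts that generic collapse does not produce one. Many solutions of Einstein's equations contain one nevertheless, and it is natural to ask whether an observer who sees it can also get there. Geroch \cite{ge} showed that geodesics do not settle such questions, since a rocket with finite fuel may leave a geodesically complete space-time.

The Reissner-Nordstr\"om singularity is reached by radial light rays but repels timelike geodesics \cite{he}. Garc\'\i a-Islas \cite{gi} found the same behaviour in the 2-dimensional metric
\begin{equation}\label{gi}
ds^2=-\coth r\,dt^2+\tanh r\,dr^2 ,\qquad r>0 .
\end{equation}
Both facts follow from conservation of energy. The general results known to us also need a Killing field in the $(t,r)$ plane. Chakrabarti, Geroch and Liang \cite{cgl} bound the change of the Killing energy by the integrated acceleration, which extends the repulsion to rockets. Olmo, Rubiera-Garcia and Sanchez-Puente \cite{ors} treat accelerated motion in static spherical metrics. Mehidi \cite{me} gives completeness criteria for Lorentzian surfaces with a Killing field. For time-dependent spherical metrics, negative mass is known to constrain the causal character of a central singularity \cite{kos,ha}, but this does not say whether it can be reached.

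Here we remove the Killing field and replace energy by total curvature. We obtain an exact criterion at individual singular points (Theorem 1), a classification at almost every point (Theorem 2), and a repulsion theorem for dynamical solutions of Einstein's equations (Theorem 3). To our knowledge these are new. The tools are classical: the Lorentzian Gauss-Bonnet formula \cite{bn}, the point-of-density argument used by Calder\'on and Stein for the area integral \cite{st}, and Nagumo's method of lower and upper solutions \cite{na}.

Section 2 describes the space-times and their total curvature. Section 3 studies photons and massive particles and proves Theorems 1 and 2. Section 4 gives examples which show why the restrictions in those theorems are needed. Section 5 treats $1+3$ dimensions, and section 6 compares the results with the static case.

\section{Naked singularities without symmetry}

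Let an observer $O$ label each event by the time $v$ at which a light signal must be sent to it and the time $u$ at which the echo returns. Consider the metric
\begin{equation}\label{metric}
ds^2=-e^{2\phi(u,v)}\,du\,dv \qquad\text{on}\qquad D=\{v\le u<h(v)\}.
\end{equation}
Here $\phi$ is any smooth function on $D$, and $h$ is any increasing homeomorphism of $\mathbb R$ with $h(v)>v$. Both coordinates increase to the future, and $O$ is the line $u=v$. We call the missing boundary $u=h(v)$ the singularity, and write its points as
\[
p=p_s=(u_p,v_p)=(h(s),s).
\]
Each of them is visible from $O$. Nothing is assumed about the behaviour of $\phi$ there. ``Almost every'' refers to Lebesgue measure in $s$.

We call $p_s$ \emph{timelike} if $h'(s)$ exists and $0<h'(s)<\infty$. We call it \emph{overtaking} if the left derivative of $h$ at $s$ exists and is zero, so that the singularity is moving towards $O$ at the speed of light. The times $u_p$ at which $O$ sees overtaking points form a null set, because the monotone function $h^{-1}$ has no finite derivative there. If $h$ and $h^{-1}$ are locally Lipschitz, almost every point is timelike and none is overtaking.

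The nonzero Christoffel symbols, the scalar curvature and the volume element are
\[
\Gamma^u_{uu}=2\phi_u,\qquad \Gamma^v_{vv}=2\phi_v,\qquad R=8e^{-2\phi}\phi_{uv},\qquad dV=\tfrac12e^{2\phi}du\,dv .
\]
Put $\kappa=-\phi_{uv}$, so that $R\,dV=-4\kappa\,du\,dv$. Plane integrals with no measure indicated are taken with $du\,dv$, and $f_\pm=\max(\pm f,0)$. Since $R_{\mu\nu}=\frac12Rg_{\mu\nu}$, the timelike convergence condition is $R\le0$.

The \emph{light triangle} of a point $q\in\overline D$ is
\[
\Delta(q)=\{(u,v)\in D:\ u\le u_q,\ v\ge v_q\}.
\]
It is compact for $q\in D$. The \emph{total curvature} of a singular point is
\begin{equation}
\TC(p)=\int_{\Delta(p)}R\,dV\in[-\infty,+\infty].
\end{equation}
It exists when at least one of $R_\pm$ is integrable on $\Delta(p)$. Whether it is finite, $-\infty$ or $+\infty$ does not depend on the observer, since moving $O$ changes $\Delta(p)$ by a relatively compact set.

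The metric \eqref{gi} is a special case. Take $x=\log\cosh r$, $u=t-x+x_0$ and $v=t+x-x_0$ with $x_0>0$. Then $h(v)=v+2x_0$, $e^{2\phi}=\coth r$ and $R<0$.

\section{Particles near the singularity}

Photons move on the lines of constant $u$ or $v$. For a continuous function $k$ on $D$, define the following integrals along the two rays which join $(u,v)$ to $O$:
\[
A[k]=\phi_u(u,u)+\int_v^u k(u,v')\,dv',\qquad
B[k]=-\phi_v(v,v)+\int_v^u k(u',v)\,du' .
\]
Then $\phi_u=A[\kappa]$ and $-\phi_v=B[\kappa]$. One more integration gives
\begin{equation}\label{gb}
\phi(q)=\int_{\Delta(q)}\kappa+O(1)
\end{equation}
on bounded subsets of $D$.\footnote{This is the Gauss-Bonnet formula for a triangle with two null sides. For its reading in terms of frequency shifts see \cite[Theorem 41]{om}.} Hence, when $\TC(p)$ exists, it is $-\infty$ exactly when $\phi\to+\infty$ along the ingoing ray to $p$. In particular $\TC\equiv-\infty$ for the metric \eqref{gi}.

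We turn to massive particles. A future-directed timelike curve is a graph $v=V(u)$ with $V'=e^{2\eta}$, where $\eta$ is its rapidity. Let a dot denote the derivative in proper time $\tau$. The unit tangent is $e_0=(\dot u,\dot v)=e^{-\phi}(e^{-\eta},e^{\eta})$, and the unit normal pointing towards $O$ is $e_1=(-\dot u,\dot v)$. Writing $\nabla_{e_0}e_0=a\,e_1$, we get
\begin{equation}\label{uv}
d\log\dot u=-a\,d\tau-2\phi_u\,du,\qquad d\log\dot v=a\,d\tau-2\phi_v\,dv ,
\end{equation}
and therefore
\begin{equation}\label{eta}
d\eta=a\,d\tau+\phi_u\,du-\phi_v\,dv .
\end{equation}
So the timelike geodesics are the solutions with $V'>0$ of
\begin{equation}\label{ode}
V''=2V'\big(A[k]+B[k]\,V'\big)
\end{equation}
for $k=\kappa$. For any $k$, the slope of a solution is either identically zero or never zero, since it satisfies a linear homogeneous equation.

A \emph{rocket} is a smooth future-directed timelike curve with an initial point in $D$ and with $\int|a|\,d\tau<\infty$. Every journey with finite fuel is a rocket, and so is every curve of bounded acceleration and finite length. The initial velocity is unrestricted.

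For a timelike curve $\gamma$ which starts in $D$ and ends at $p$, let
\[
\Delta(\gamma)=\bigcup_{q\in\gamma}\Delta(q).
\]
This is the region swept by the radar signals with which $O$ tracks $\gamma$. It is bounded, it contains $\Delta(p)$ up to a null set, and its closure meets the singularity only at $p$.

\begin{lemma}\label{rap}
Let $\gamma$ be a timelike curve ending at $p$.
\begin{enumerate}
\item[(i)] If $\eta\to+\infty$, then $p$ is overtaking.
\item[(ii)] If $\gamma$ is a rocket and one of $\kappa_\pm$ is integrable on $\Delta(\gamma)$, then $\eta$ has a limit. The limit is finite, $+\infty$ or $-\infty$ according as $\int_{\Delta(\gamma)}\kappa$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Along $\gamma$ we have $du/dv\to0$ and $u<h(v)$. Hence
\[
0<h(v_p)-h(v)<u_p-u=o(v_p-v),
\]
and $v$ runs through a left neighbourhood of $v_p$.

(ii) Integrate \eqref{eta} from the initial point $q_0$ to $q$, using $\phi_u=A[\kappa]$ and $-\phi_v=B[\kappa]$. Up to terms which have finite limits as $q\to p$,
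\[
\eta(q)=\int_{S_{\rm out}}\kappa+\int_{S_{\rm in}}\kappa .
\]
Here $S_{\rm out}$ and $S_{\rm in}$ are swept by the outgoing and the ingoing rays between this arc and $O$. Both sets increase with $q$ and lie in $\Delta(\gamma)$. The first increases to $\Delta(\gamma)\setminus\Delta(q_0)$, up to a null set, and $\Delta(q_0)$ is compact. Monotone convergence for $\kappa_+$ and $\kappa_-$ gives the claim.
\end{proof}

The next lemma constructs trajectories. By a \emph{segment} at $p$ we mean a curve $\ell\subset D$ of the form $v=v_p-\Lambda(u_p-u)$, $u_0\le u<u_p$, with slope $0<\Lambda<\infty$. It need not be a geodesic or a rocket.

\begin{lemma}\label{shoot}
Let $\ell$ be a segment at $p$ of slope $\Lambda$. Let $k$ be continuous on $D$ and integrable on $\Delta(\ell)$. For each $\lambda\in(0,\Lambda)$, equation \eqref{ode} has a solution with $V'>0$ whose graph lies in $\Delta(\ell)$ and ends at $p$, and for which $V'\to\lambda$.
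\end{lemma}

\begin{proof}
For small $\epsilon$ the wedge
\[
W_\epsilon=\{u_p-\epsilon\le u<u_p,\ \ 0\le v_p-v\le\Lambda(u_p-u)\}
\]
lies in $\Delta(\ell)$. Along any increasing graph in $W_\epsilon$, the integral of $|A[k]|\,du+|B[k]|\,dv$ is at most
\[
\omega(\epsilon)=C\epsilon+\int_{\Delta(\ell)\cap\{u\ge u_p-\epsilon\}}|k|
+\int_{\Delta(\ell)\cap\{0\le v_p-v\le\Lambda\epsilon\}}|k| .
\]
By dominated convergence $\omega(\epsilon)\to0$. Fix $\epsilon$ with $\lambda e^{2\omega(\epsilon)}<\Lambda$.

Let $u_n\uparrow u_p$. By Peano's theorem we can solve \eqref{ode} backwards from
\[
V_n(u_n)=v_p-\lambda(u_p-u_n),\qquad V_n'(u_n)=\lambda .
\]
While the graph stays in $W_\epsilon$, the equation gives
\begin{equation}\label{slope}
|\log(V_n'(u)/\lambda)|\le2\,\omega(u_p-u).
\end{equation}
Thus $0<V_n'<\Lambda$. The graph cannot reach either of the two sides of the wedge which meet at $p$, so the solution continues back to $u_p-\epsilon$.

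On compact subintervals of $[u_p-\epsilon,u_p)$ the functions $V_n,V_n',V_n''$ are uniformly bounded. By the Arzel\`a-Ascoli theorem a subsequence converges locally in $C^1$. The limit solves \eqref{ode}, lies in $W_\epsilon$ and satisfies \eqref{slope}.
\end{proof}

\begin{theorem}
Let $p$ be a singular point which is not overtaking. Suppose that $\int R_+\,dV$ is finite on a neighbourhood of $p$ in $D$, as it is if $R\le0$. The following are equivalent.
\begin{enumerate}
\item[(a)] A rocket reaches $p$.
\item[(b)] A timelike geodesic reaches $p$ in finite proper time.
\item[(c)] $\int_{\Delta(\ell)}|R|\,dV<\infty$ for some segment $\ell$ at $p$.
\end{enumerate}
In particular, if $\TC(p)=-\infty$ then no rocket reaches $p$.
\end{theorem}

\begin{proof}
Clearly (b) implies (a). If (c) holds, Lemma \ref{shoot} with $k=\kappa$ gives a timelike geodesic ending at $p$. By \eqref{gb}, $\phi$ is bounded on it, so its length $\int e^\phi\sqrt{du\,dv}$ is finite.

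Suppose that a rocket $\gamma$ reaches $p$. By hypothesis $\kappa_-$ is integrable on $\Delta(\gamma)$. If $\kappa_+$ were not, Lemma \ref{rap} would make $p$ overtaking. So $\kappa$ is integrable there and $\eta$ has a finite limit. Hence $V'\ge\Lambda$ for some $\Lambda>0$, and $V(u)\le v_p-\Lambda(u_p-u)$. A short segment $\ell$ of slope $\Lambda$ therefore lies in $\Delta(\gamma)$. Then $\Delta(\ell)\subset\Delta(\gamma)$, which gives (c).

The last assertion holds because $\Delta(\ell)$ contains $\Delta(p)$ up to a null set.
\end{proof}

The region in (c) is larger than $\Delta(p)$, which contains no point of the chronological past of $p$. We now show that the difference is immaterial almost everywhere.

For $q=(u,v)\in D$ let $I(q)=[h^{-1}(u),v]$. This is the set of $s$ for which $q\in\Delta(p_s)$. Define the cones
\[
K_L(s)=\{q\in D:\ \operatorname{dist}(s,I(q))\le L\,|I(q)|\},\qquad L=1,2,\dots
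\]
If $q'\in\Delta(q)$ then $I(q')\supset I(q)$. So a cone contains the light triangle of each of its points. The next lemma is the classical point-of-density argument \cite{st}.

\begin{lemma}\label{cone}
Let $k\ge0$ be continuous on $D$. For almost every $s$ such that $k$ is integrable on $\Delta(p_s)$, it is integrable on all bounded subsets of all the cones $K_L(s)$.
\end{lemma}

\begin{proof}
It suffices to consider $s$ in $E=\{|s|\le n:\int_{\Delta(p_s)}k\le n\}$, with $n$ and $L$ fixed. By Tonelli's theorem, $\int_D|E\cap I(q)|\,k\le2n^2$. Let $G=\{q:|E\cap I(q)|\ge\frac12|I(q)|\}$. Then
\[
\int_{\mathbb R}ds\int_{G\cap K_L(s)}k=(2L+1)\int_G|I(q)|\,k<\infty ,
\]
so the inner integral is finite for almost every $s$.

Almost every $s\in E$ is also a point of density of $E$. For such $s$ there is $\epsilon>0$ such that every $q\in K_L(s)$ with $|I(q)|<\epsilon$ belongs to $G$. Finally, bounded subsets of $\{|I(q)|\ge\epsilon\}$ are relatively compact in $D$.
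\end{proof}

Let $p=p_s$ be timelike. A timelike curve $\gamma$ ending at $p$ is \emph{transversal} if
\[
\limsup\ h'(s)\,\frac{v_p-v}{u_p-u}<1
\]
along it. Equivalently, $\theta=(s-v)/(s-h^{-1}(u))$ stays away from $1$. Since $\operatorname{dist}(s,I)/|I|=\theta/(1-\theta)$, such a curve lies in a cone, and so does $\Delta(\gamma)$.

If $V'\to\lambda$, the \emph{impact speed} of the curve relative to the singularity is
\[
\sigma=\frac{1-\lambda h'(s)}{1+\lambda h'(s)} .
\]
Every curve with positive impact speed is transversal.

\begin{theorem}
For almost every timelike point $p$ at which $\TC(p)$ exists, the following hold.
\begin{enumerate}
\item[(i)] If $\TC(p)=-\infty$, no rocket reaches $p$ transversally.
\item[(ii)] If $\TC(p)$ is finite, every transversal rocket has an impact speed in $(0,1)$. Every value in $(0,1)$ is the impact speed of a timelike geodesic.
\item[(iii)] If $\TC(p)=+\infty$, every transversal rocket has impact speed $1$, and some timelike geodesic reaches $p$ transversally.
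\end{enumerate}
The geodesics in (ii) and (iii) arrive in finite proper time.
\end{theorem}

\begin{proof}
Discard the null sets given by Lemma \ref{cone} for $\kappa_+$ and $\kappa_-$. For a transversal curve $\gamma$, each of $\kappa_\pm$ is then integrable on $\Delta(\gamma)$ if and only if it is integrable on $\Delta(p)$.

By Lemma \ref{rap}(ii), the rapidity of a transversal rocket tends to $+\infty$, to a finite limit, or to $-\infty$ in the three cases respectively. The first is excluded by Lemma \ref{rap}(i). This proves the statements about rockets.

Short segments of any slope $\Lambda<1/h'(s)$ lie in $D$ and are transversal. In case (ii), Lemma \ref{shoot} therefore gives a geodesic with any limiting slope in $(0,1/h'(s))$.

In case (iii) we use Nagumo's theorem \cite{na}. Let $Y\le Z$ be $C^2$ functions on a compact interval. Let $f(u,y,z)$ be continuous, with $|f|\le C(1+z^2)$, for $Y(u)\le y\le Z(u)$ and $z\in\mathbb R$. Suppose that $Y''\ge f(u,Y,Y')$ and $Z''\le f(u,Z,Z')$. Then $y''=f(u,y,y')$ has a solution between $Y$ and $Z$, with any prescribed boundary values between theirs.

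Take $f=2z(A[\kappa]+B[\kappa]z)$ and $Z\equiv v_p$. Let $Y$ be the solution on $[u_0,u_p)$ given by Lemma \ref{shoot} for $k=\kappa_+$ and a transversal segment. Since $Y'>0$, $A[\kappa_+]\ge A[\kappa]$ and $B[\kappa_+]\ge B[\kappa]$, we have $Y''\ge f(u,Y,Y')$. For $u_n\uparrow u_p$ we obtain solutions $Y\le V_n\le v_p$ on $[u_0,u_n]$ which equal $Y$ at both ends. In particular $V_n'>0$.

On a fixed compact subinterval the graphs lie in a compact subset of $D$. So \eqref{eta} bounds the variation of $\log V_n'$ uniformly, and the mean value theorem then bounds $V_n'$. A subsequence converges to a solution $V$ on $[u_0,u_p)$ with $Y\le V\le v_p$ and $V(u_0)=Y(u_0)<v_p$. It ends at $p$ and is not constant, so it is a timelike geodesic. It is transversal because $Y$ is.

In both (ii) and (iii), $\kappa_+$ is integrable on $\Delta(\gamma)$. By \eqref{gb}, $\phi$ is bounded above along the geodesic, so its length is finite.
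\end{proof}

\begin{corollary}
Suppose that $\int R_+\,dV$ is finite near each singular point. At almost every timelike point $p$ the following are equivalent: $\TC(p)$ is finite; a rocket reaches $p$; a timelike geodesic reaches $p$; a timelike geodesic emerges from $p$.
\end{corollary}

\begin{proof}
The first three are equivalent by Theorem 1 and Theorem 2(ii). Now apply this to the time-reversed space-time, obtained by $(u,v)\mapsto(-v,-u)$. It has the same light triangles and the same timelike points. Its exceptional set is null in the parameter $h(s)$, and hence in $s$, because $h^{-1}$ is differentiable at each point of that set.
\end{proof}

\section{Three examples}

In this section, whenever $h(v)=v+2x_0$ we use $t=(u+v)/2$ and $x=x_0-(u-v)/2$. The singularity is then at $x=0$.

We first note that divergence of $R$ does not explain the repulsion in \eqref{gi}. For $\phi=-\sqrt x$ we also have $R=-\frac12e^{2\sqrt x}x^{-3/2}\to-\infty$, but $\TC$ is finite and timelike geodesics arrive. The three examples below show effects of time dependence.

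\paragraph{Overtaking points must be excluded.}
Let $h$ be smooth and equal to $1+v^3$ near $v=0$, and take
\[
ds^2=-\frac{du\,dv}{\sqrt{h(v)-u}} .
\]
The conformal factor diverges with the same power as that of \eqref{gi}. We have $R=-2h'(h-u)^{-3/2}\le0$, and $\TC\equiv-\infty$ by \eqref{gb}. However, on the curve $u=1+7v^3$ with $v<0$ small,
\[
\phi_u\,du-\phi_v\,dv=\frac{21v^2+3v^2}{4(-6v^3)}\,dv=-\frac{dv}{v}=d\eta .
\]
This curve is therefore a timelike geodesic. It has finite length and ends at the overtaking point $(1,0)$. The particle is repelled, but the singularity catches up with it.

\paragraph{The null set cannot be removed.}
Let $h(v)=v+1$ and $p=(1,0)$. Let $\kappa$ be a sum of smooth nonnegative bumps of unit integral, supported in the discs of radius $n^{-3}$ about $(1-1/n,-1/n^2)$, $n\ge2$. Put $\phi(q)=\int_{\Delta(q)}\kappa$, so that $R\le0$.

Each $\Delta(p_s)$ meets finitely many discs, so $\TC$ is finite everywhere. For any segment $\ell$ at $p$, the region $\Delta(\ell)$ contains all but finitely many discs. By Theorem 1 no rocket reaches $p$. Yet timelike geodesics emerge from $p$, because $\phi=0$ for $v\ge0$.

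\paragraph{Tangential approach is different.}
We construct a metric with $\TC=-\infty$ almost everywhere in which rockets reach \emph{every} singular point. Thus Theorem 1 needs its hypothesis on $R_+$, and Theorem 2(i) needs transversality.\footnote{This is analogous to the failure of tangential limits in Fatou's theorem \cite{li}.}

Let $x_0=e^{-2}$ and $\phi_0=\log\log(1/x)$. This static metric has $R<0$ and $\TC\equiv-\infty$, and $x|\phi_0'|=1/\log(1/x)$. For $n\ge2$ put $x_n=e^{-n^2}$. The \emph{edges of level $n$} are the straight lines in the $(t,x)$ plane from $(j2^{-n},x_n)$ to $((j+1)2^{-n},x_n)$ and to $((j+1)2^{-n},x_{n+1})$, for $j\in\mathbb Z$. Edges meet only at their ends. Each is a graph $x=X(t)$ with $|X'|\le2^ne^{-n^2}<1$.

Fix a smooth compactly supported $\chi$ with $\chi(y)=y$ near $0$. For each edge $e$ put
\[
\psi_e=-\epsilon\,\frac{\zeta(t)\,\phi_0'(X(t))}{1-X'^2}\ \chi\Big(\frac{x-X(t)}{\epsilon}\Big),
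\]
where $0\le\zeta\le1$ is smooth and compactly supported in the open time interval of $e$. By \eqref{eta}, a straight line has $a\,d\tau=\phi_x\,dt+\phi_t\,dx$. For $\phi=\phi_0+\psi_e$ this equals $(1-\zeta)\phi_0'\,dt$ on $e$. Choose $\zeta$ so that $\int_e|a|\,d\tau\le2^{-n}$.

As $\epsilon\to0$ we have $(\partial_x^2-\partial_t^2)\psi_e=-\zeta\phi_0'(X)\chi''/\epsilon+O(1)$, on a support of area $O(\epsilon)$. Choose $\epsilon$ so small that the support misses all other edges, lies in $x_{n+1}/2<x<2x_n$, and
\[
\int x\,|\partial_u\partial_v\psi_e|\le C\,2^{-n}n^{-2},
\]
with $C$ depending only on $\chi$. The sum $\psi=\sum_e\psi_e$ is locally finite. Take $\phi=\phi_0+\psi$.

A bounded time interval meets $O(2^n)$ edges of level $n$, so $x|\psi_{uv}|$ is integrable on bounded sets. Since $|I(q)|=2x$, Tonelli's theorem shows that $\psi_{uv}$ is integrable on $\Delta(p_s)$ for almost every $s$. For these $s$ we still have $\TC(p_s)=-\infty$.

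Now start at $(j/4,x_2)$. At each level $n$, follow $\delta_n\in\{0,1\}$ edges of constant $x$ and then one sloping edge. The path reaches $x=0$ at time
\[
t=\frac j4+\sum_{n\ge2}(1+\delta_n)2^{-n},
\]
which can be any real number. The integrated accelerations on the edges are summable, and so are the jumps of rapidity at the corners. By \eqref{eta}, a corner of level $n$ can be rounded at a cost of at most its jump plus $2^{-n}$. The rounded path is a rocket.

\section{Spherical symmetry in 1+3 dimensions}

Consider a solution of Einstein's equations, with $G=c=1$, of the form
\[
ds^2=-e^{2\phi}du\,dv+r(u,v)^2d\Omega^2\qquad\text{on } D\times S^2 .
\]
The Misner-Sharp mass $m$ is defined by
\[
F:=1-\frac{2m}{r}=-4e^{-2\phi}r_ur_v .
\]
Let $\rho$, $p_\parallel$ and $p_\perp$ be the energy density and the radial and tangential pressures. The difference $\rho-p_\parallel$ is invariant under radial boosts. With $\Box=-4e^{-2\phi}\partial_u\partial_v$, the field equations \cite[eq.~(10)]{ha} include
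\begin{gather}
\Box r=\frac{2m}{r^2}-4\pi r(\rho-p_\parallel),\qquad
\Box\phi=-\frac{2m}{r^3}+4\pi(\rho-p_\parallel+2p_\perp),\label{ein}\\
\partial_v(e^{-2\phi}r_v)=-4\pi re^{-2\phi}T_{vv}.\label{ray}
\end{gather}
We assume that
\begin{equation}\label{matter}
\rho\ge p_\parallel,\qquad p_\perp\ge0,\qquad T_{vv}\ge0 .
\end{equation}
These hold for dust, null dust, collisionless matter, Maxwell fields, perfect fluids whose pressure lies between zero and the density, and all their mixtures. A rocket is now any timelike curve, radial or not, whose 4-acceleration has integrable norm. It reaches $p$ if its projection to $D$ ends at $p$.

\begin{theorem}
Let $r\to0$ at the singular point $p$. Suppose that near $p$ conditions \eqref{matter} hold and $m\le-\delta r$ for some $\delta>0$. Then no rocket reaches $p$ in any of the following cases.
\begin{enumerate}
\item[(a)] The point $p$ is not overtaking.
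\item[(b)] $m/r\to-\infty$ and $m=O(r^{-\beta})$ for some $0\le\beta<1$. This includes any mass which stays between two negative constants.
\item[(c)] The source is a radial electric field, $\rho=-p_\parallel=p_\perp=Q^2/8\pi r^4$, plus matter obeying \eqref{matter}. The charge $|Q(u,v)|$ stays between two positive constants, and $M=m+Q^2/2r$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: a comparison function.} Put $w=\phi+\alpha\log r$. From \eqref{ein} and $\Box\log r=\Box r/r-F/r^2$ we get
\[
r^2\,\Box w=(4\alpha-2)\frac mr-\alpha+4\pi r^2\big[(1-\alpha)(\rho-p_\parallel)+2p_\perp\big].
\]
In case (a) take $\alpha>0$ with $(2-4\alpha)\delta\ge\alpha$. In case (b) take $(1+\beta)/4<\alpha<1/2$. In case (c) take $\alpha=3/4$, for which the right side is at least $3Q^2/4r^2+M/r-3/4$. In all cases $\Box w\ge0$ near $p$, that is, $w_{uv}\le0$. In cases (b) and (c) we also have
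\begin{equation}\label{F}
r^{4\alpha}F\to0\quad\text{at } p .
\end{equation}

\emph{Step 2: one-sided bounds.} Work in a small set
\[
N=D\cap\big([u_p-\epsilon,u_p]\times[v_p-\epsilon',v_p+\epsilon]\big),\qquad h(v_p-\epsilon')>u_p-\epsilon .
\]
The sides $u=u_p-\epsilon$ and $v=v_p+\epsilon$ are compact in $D$, and every point of $N$ is joined to both by null segments in $N$. Integrating $w_{uv}\le0$ from these sides, and then integrating $w_u$, gives
\begin{equation}\label{w}
w_u\ge-C,\qquad w_v\le C,\qquad w\ge-C .
\end{equation}
Since $F>0$, we have $r_ur_v<0$ on the connected set $N$. As $r\to0$ along the ingoing ray to $p$, the signs are $r_u<0<r_v$.

\emph{Step 3: projection.} Suppose that a rocket reaches $p$, with proper time $\hat\tau$ and 4-acceleration $\mathbf a$. Its projection is timelike and eventually lies in $N$. We use $\tau,a,\eta,e_1$ for the projection, and put $b=d\tau/d\hat\tau\ge1$. The connection of the warped product gives
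\[
g(\mathbf a,e_1)=b^2a-(b^2-1)\frac{e_1(r)}{r},\qquad e_1(r)=-r_u\dot u+r_v\dot v>0 .
\]
The unit vector $e_1$ is orthogonal to the 4-velocity, so $|g(\mathbf a,e_1)|\le|\mathbf a|$. Hence $a\ge-|\mathbf a|/b^2$, and
\[
\int a_-\,d\tau\le\int|\mathbf a|\,d\hat\tau<\infty .
\]

\emph{Step 4: case (a).} By \eqref{eta} and \eqref{w},
\begin{align*}
d\eta&=a\,d\tau+w_u\,du-w_v\,dv+\frac\alpha r(-r_u\,du+r_v\,dv)\\
&\ge-a_-\,d\tau-C(du+dv)-\alpha\,d\log r .
\end{align*}
So $\eta\to+\infty$, and $p$ is overtaking by Lemma \ref{rap}(i). This contradicts (a).

\emph{Step 5: cases (b) and (c).} Let $c$ denote various positive constants. We have $\phi_v\le w_v\le C$, so \eqref{uv} gives $\dot v\ge c$. By \eqref{ray}, $e^{-2\phi}r_v$ is at least its minimum on the side $v=v_p+\epsilon$, which is positive. By \eqref{w}, $e^{2\phi}\ge c\,r^{-2\alpha}$. Therefore
\[
\xi:=r_v\dot v\ge c\,r^{-2\alpha}.
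\]
Since $\dot u\dot v=e^{-2\phi}$, we have $r_u\dot u=-F/4\xi$. Thus
\[
\dot r=\xi-\frac{F}{4\xi},
\]
which is positive near $p$ by \eqref{F}. A positive increasing function cannot tend to zero, and we have a contradiction.
\end{proof}

Conditions \eqref{matter} cannot be replaced by the dominant energy condition. The static scalar field solution of \cite{jnw} satisfies the latter, with $\rho=p_\parallel=-p_\perp$, and has a timelike singularity at which $m/r\to-\infty$. Its lapse tends to zero there, so radial timelike geodesics reach it.

\section{Conclusion}

The repulsion found in \cite{gi} does not depend on the metric being static, and it is not a consequence of $R\to-\infty$. Under the timelike convergence condition, almost every timelike point of a $1+1$ naked singularity is inaccessible exactly when its total curvature is infinite. Among timelike points, those which absorb massive particles and those which emit them then agree up to a null set, although the metric has no time-reversal symmetry.

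Time dependence also allows something impossible for \eqref{gi} or for Reissner-Nordstr\"om: a repulsive singularity can overtake a particle. In $1+3$ dimensions Einstein's equations and \eqref{matter} prevent this under the bounds on mass and charge in Theorem 3. The negative mass Schwarzschild and Reissner-Nordstr\"om singularities thus remain inaccessible under all spherical deformations which respect these hypotheses, however large or rapidly varying.

Two questions remain open. Theorem 2 does not cover points where both $R_+$ and $R_-$ have infinite integral on the light triangle. We also do not know whether the growth bound on the mass in Theorem 3(b) is necessary.

\end{document}
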